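# Bluffing, Martingales and the Speed of Bayesian Agreement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two Bayesians with a common prior can bring their expectations of a bounded quantity within $\varepsilon$ of each other, with high probability, by exchanging about $\varepsilon^{-2}$ bits. Aaronson, who proved this, asked whether the bound is tight. We show that its exponent is not: for any fixed probability of failure, $\varepsilon^{-4/3-o(1)}$ bits suffice for every prior, however long or strongly dependent the two signals are. In our protocol one party sometimes bluffs. A variational argument then confines most of the disagreement to an event of small probability.

*Key words and phrases:* Agreement, common prior, communication complexity, martingales, running maximum.

## 1. Introduction

Alice and Bob share a prior, observe different signals and want to agree about the expectation of a quantity $f\in[0,1]$. The obvious method is to take turns announcing their current expectations. The expectation of an outsider who hears the announcements is a bounded martingale. As long as Alice and Bob differ by $\varepsilon$, each exchange adds about $\varepsilon^2$ to its variance, and so about $\varepsilon^{-2}$ exchanges suffice.

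It is hard to do better because a message that removes one disagreement can create another. In this article we reduce the cost to $\varepsilon^{-4/3-o(1)}$ bits by combining two devices.

**Pushing across a threshold.** Alice looks for a message that lifts Bob's expectation above a threshold $c$ for as many of his signals as possible. Bob accepts only if his new expectation lies just at the threshold. The first-order conditions of Alice's problem say that her own expectation, given his acceptance, is also close to $c$, apart from a Lagrange multiplier.

**Bluffing.** From a secret random moment onward, Bob ignores his signal and draws his answers from Alice's forecasts of them. If such a bluffer occasionally accepts, Alice's expectation is pulled toward its value at the moment the bluff began. This pull cancels the multiplier. Few bluffers are needed when that earlier value is far from $c$.

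With $K\approx\varepsilon^{-2/3}$, an *epoch* of about $K$ bits will either produce agreement with probability about $1/K$ or add about $(K\varepsilon)^2\approx1/K$ to the outsider's variance. About $K$ epochs are therefore enough.

Section 2 recalls earlier work, and Section 3 states the result. Sections 4 and 5 solve Alice's optimization problem. Section 6 introduces the bluffers. Section 7 shows that useful bluffers are usually available, and Section 8 counts the bits.

## 2. Some History

Aumann [2] proved that Bayesians with a common prior must have equal posteriors if those posteriors are common knowledge. Geanakoplos and Polemarchakis [7] showed that, on a finite state space, alternating announcements eventually lead to this situation.

Aaronson [1] made the question quantitative. He proved that $O(1/(\delta\varepsilon^2))$ bits give agreement within $\varepsilon$ except with probability $\delta$, whatever the length of the signals. He also gave examples in which alternating announcements need almost $\varepsilon^{-2}$ bits while a different protocol needs fewer. His lower bound for arbitrary protocols was $\Omega(\log(1/\varepsilon))$, and he asked whether the general upper bound could be improved. Later authors have studied when agreement implies accuracy [6] and how to communicate under computational limits [4, 5]. We know of no published improvement of the exponent $2$ that holds for all priors.

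Several of our tools have older sources. Treating a randomized message as a splitting of the prior goes back to Aumann and Maschler [3]. We control multipliers by differentiating an optimal value at a well-chosen parameter, which combines the envelope theorem [8] with the idea of Struwe's monotonicity trick [10]. A secret round at which a protocol changes its behavior is familiar from fair coin tossing [9]. The estimate in Section 7 is a discrete version of the argument that bounds local time by means of a convex function.

## 3. Mathematical Preliminaries

### 3.1 Protocols and Agreement

Alice observes $X$ and Bob observes $Y$. The pair has a known distribution on a finite set $\mathcal X\times\mathcal Y$, and $f=f(X,Y)$ takes values in $[0,1]$. (A quantity that depends on more than the signals can be replaced by its conditional expectation.)

A *protocol* prescribes an exchange of bits, in which each party may toss private coins. The transcript $\Pi$ determines who speaks next and when the exchange ends. Both parties know the protocol, so a bluff deceives neither of them: it is accounted for in their expectations
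$$
A:=\mathbf E(f\mid X,\Pi),\qquad B:=\mathbf E(f\mid Y,\Pi).
$$
Conditioning also on one's own coins changes nothing. We place no limit on computation.

**Theorem 1.** *There is an absolute constant $\varepsilon_0>0$ with the following property. Let $0<\varepsilon<\varepsilon_0$ and $L:=\ln(1/\varepsilon)$. For every prior and every $f$, there is a protocol that always uses at most*
$$
\varepsilon^{-4/3}\exp\bigl(26L^{2/3}\bigr)
$$
*bits and ends with $\mathbf P\{|A-B|>\varepsilon\}\le L^{-1/7}$.*

The failure probability tends to zero with $\varepsilon$, so the theorem covers every fixed $\delta>0$.

### 3.2 Parameters

Throughout, we set
$$
\delta:=L^{-1/7},\quad k:=\lceil10/\delta\rceil,\quad \eta:=\varepsilon/8,\quad w:=\eta/(8k),\quad R:=e^{\sqrt L},\quad Q:=e^{L^{2/3}}.
$$
Let $K$ be the power of $2$ in $[\varepsilon^{-2/3},2\varepsilon^{-2/3})$, and let $N:=\lceil KQ\rceil$.

We always assume that $\varepsilon$ is small, and all implied constants are absolute. We will use without comment that $L$, $k$, $(8R)^k$ and $L^{\sqrt L}$ are all $Q^{o(1)}$, whereas $Q=K^{o(1)}$.

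### 3.3 Tables, Reserves and Offers

A *table* consists of a probability distribution $\mu$ on a finite set $\mathcal U\times\mathcal Y$ and a function $h$ on that set with $|h|\le2$. Its rows $u$ will be Alice's possible states of knowledge, and its columns $y$ will be Bob's. The marginals are $p$ and $\pi$; rows and columns of probability zero are deleted.

A *weight* is a function $g:\mathcal U\to[0,\infty)$. For $(U,Y)\sim\mu$, put
$$
\rho_g(y):=\mathbf E(g(U)\mid Y=y),\qquad
H_g(y):=\frac{\mathbf E(g(U)h(U,Y)\mid Y=y)}{\rho_g(y)},
$$
the latter when $\rho_g(y)>0$. If Alice sends a message with probability proportional to $g$, then $H_g$ is Bob's resulting expectation of $h$. We write $p(g):=\sum_up(u)g(u)$, and similarly for other measures on $\mathcal U$.

A *reserve of height $z$* is an additional column $*$ with $h(u,*)=z$ for all $u$, and with masses $\nu(u)$ satisfying
$$
\frac1{2N}\le\frac{\nu(u)}{p(u)}\le\frac2N. \tag{1}
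$$
Reserves will represent bluffers.

An *offer* consists of a weight $g$, a reserve, and acceptance probabilities $b:\mathcal Y\to[0,1]$ and $\kappa\in[0,1]$. It defines the measure
$$
\lambda(u,y):=g(u)\mu(u,y)b(y),\qquad \lambda(u,*):=g(u)\nu(u)\kappa,
$$
whose total mass is the *size* of the offer. An entry is *good* if it is not in column $*$ and the $\lambda$-means of $h$ over its row and over its column differ by at most $\eta$. The offer is *sound* if good entries carry at least a fraction $1-\delta/2$ of its size.

## 4. Pushing Expectations Across a Threshold

Suppose a weight $d$ leaves Bob's expectation below a level $\ell$, and adding weight to a set $S$ of rows lifts it a little. We will show that Alice can either lift it much further or make a sound offer. The idea is to raise the threshold while relaxing her constraints. If her optimal value falls nevertheless, then at some point many columns sit at the threshold and her constraints matter little.

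**Theorem 2.** *Consider a table with a reserve of height $z$, a weight $d$, and sets $S\subseteq\mathcal U$ and $T\subseteq\mathcal Y$. Let $C\ge1$, $0<q\le\pi(T)$, $\ell<c_0<c_1$ and $\Delta:=c_1-\ell$. Suppose that*
$$
\rho_d\ge1,\quad H_d\le\ell,\quad H_{d+C1_S}\ge c_0\qquad\text{on }T,
$$
*and that*
$$
c_0-\ell\ge kw,\qquad \ell-z\ge k\Delta\,p(d). \tag{2}
$$
*Then there is a weight $a$ with*
$$
a\le Ce^{\Delta/w}1_S,\qquad p(a)\le\frac{16C}{q}\Bigl(\frac{\Delta}{c_0-\ell}\Bigr)^{k+1}, \tag{3}
$$
*for which at least one of the following holds:*

(a) $\pi(T\cap\{H_{d+a}\ge c_1-w\})\ge q/2$;

(b) *$d+a$ is the weight of a sound offer of size at least $(q/8)\min(w/\Delta,1/N)$.*

**Proof.** Fix a nondecreasing $C^1$ function $\psi$ that equals $0$ on $(-\infty,-1]$, equals $1$ on $[0,\infty)$ and satisfies $\psi'\le2$. For $c\in[c_0,c_1]$, put
$$
\kappa(c):=\frac{qN}{8C(c_0-z)}\Bigl(\frac{c_0-\ell}{c-\ell}\Bigr)^{k+1},
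$$
$$
F(c,a):=\sum_{y\in T}\pi(y)\,\psi\Bigl(\frac{H_{d+a}(y)-c}{w}\Bigr)-W,\qquad W:=\kappa(c)(c-z)\nu(a).
$$
Let $J(c)$ be the maximum of $F(c,a)$ over $0\le a\le Ce^{(c-c_0)/w}1_S$.

Since $F(c,0)\ge0$, every maximizer has $W\le1$, and by (1) it therefore satisfies (3). Taking $a=C1_S$ shows that $J(c_0)\ge3q/4$. If $J(c_1)\ge q/2$, a maximizer at $c_1$ gives (a). So assume $J(c_1)<q/2$.

*The first-order conditions.* Write $a=Ce^{(c-c_0)/w}\zeta$ with $\zeta\in[0,1]^S$. Because $\rho_d\ge1$ on $T$, the objective is $C^1$ in $(c,\zeta)$ on a compact set, and so $J$ is Lipschitz. Hence there is a point $c\in(c_0,c_1)$ at which $J$ is differentiable and $J'(c)\le-q/(4\Delta)$.

Fix this $c$ and a maximizer $a$. Write $H:=H_{d+a}$ and $\kappa:=\kappa(c)$, and put
$$
b(y):=\frac{\psi'((H(y)-c)/w)}{w\rho_{d+a}(y)}\quad\text{for }y\in T,\qquad b(y):=0\quad\text{otherwise},
$$
$$
m:=\sum_y\pi(y)\rho_{d+a}(y)b(y).
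$$
Notice that $b\le2/w$, and that $c-w\le H(y)\le c$ whenever $b(y)>0$. The derivative of $F$ with respect to $a(u)$ is
$$
e(u):=\sum_{y\in T}\mu(u,y)b(y)\bigl(h(u,y)-H(y)\bigr)+\kappa\nu(u)(z-c). \tag{4}
$$
By optimality, $e(u)\ge0$ whenever $a(u)>0$. Thus $G:=\sum_ua(u)e(u)$ is a sum of nonnegative terms.

The objective with $\zeta$ held fixed touches $J$ from below at $c$, so the two have the same derivative there:
$$
J'(c)=-m+\frac{(k+1)W}{c-\ell}-\frac{W}{c-z}+\frac Gw.
$$
Since $z<\ell$, it follows that
$$
m\ge\frac q{4\Delta}+\frac{kW}{c-\ell}+\frac Gw. \tag{5}
$$

*Soundness.* Let $\lambda$ be the measure defined by $d+a$, $b$ and $\kappa$; we will rescale $b$ and $\kappa$ at the end. Its mass outside column $*$ is $m$. We discard four parts of $\lambda$.

The contribution of $a$ to column $*$ is $\kappa\nu(a)=W/(c-z)$, which is at most $m/k$ by (5).

The contribution of $d$ to column $*$ is, by (1), (2) and (5),
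$$
\kappa\nu(d)\le\frac{q\,p(d)}{4(\ell-z)}\le\frac q{4k\Delta}\le\frac mk.
$$

Next consider the contribution of $d$ to the other columns. For each $y\in T$ we have $\sum_u(d+a)(u)\mu(u,y)(h(u,y)-H(y))=0$. Multiplying by $b(y)$, summing and using (4), we obtain
$$
\sum_{y\in T}\pi(y)b(y)\rho_d(y)\bigl(H(y)-H_d(y)\bigr)=G+W.
$$
Where $b>0$, we have $H-H_d\ge c-w-\ell\ge(c-\ell)/2$. So this contribution is at most
$$
\frac{2(G+W)}{c-\ell}\le\frac{2G}{kw}+\frac{2W}{c-\ell}\le\frac{2m}k.
$$

Finally, put $n(u):=\sum_y\mu(u,y)b(y)+\kappa\nu(u)$. The contribution of $a$ to the rows with $e(u)>kw\,n(u)$ is at most $G/(kw)\le m/k$.

We have discarded at most a fraction $5/k\le\delta/2$ of $\lambda$. What remains lies outside column $*$, in rows with $0\le e(u)\le kw\,n(u)$. By (4), the $\lambda$-mean of $h$ over such a row belongs to $[c-w,c+kw]$. The mean over any remaining column is $H(y)\in[c-w,c]$. These means differ by at most $(k+1)w\le\eta$.

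*Size.* We have $p(d)\ge\pi(T)\ge q$, so (2) gives $\kappa\le N/(8\Delta)$. Divide $b$ and $\kappa$ by $\max(2/w,N/(8\Delta))$. They become probabilities, and all the means are unchanged. Since $m\ge q/(4\Delta)$, we obtain (b). $\square$

## 5. Widening a Gap

Theorem 2 needs a small initial separation between two of Bob's possible expectations. Its conclusion (a) supplies a larger separation, so the theorem can be applied repeatedly.

Put $r_j:=R^j\eta/2$ and $q_j:=L^{-7-2j}$. A *gap of level $j$* is a triple $(g^-,g^+,\ell)$, consisting of two weights and a number, such that
$$
\pi\{\rho_{g^-}\ge1,\ \rho_{g^+}\ge1,\ H_{g^-}\le\ell,\ H_{g^+}\ge\ell+r_j\}\ge q_j. \tag{6}
$$
A table is *ripe* if it has a gap of level $0$ whose weights are bounded by $L^7$. A weight $g$ is an *$s$-probe* if
$$
\pi\{\rho_g\ge1,\ |H_g|\ge s\}\ge1/Q.
$$

**Theorem 3.** *Let $\eta\le s\le1$. Consider a ripe table with one reserve of height at most $-Q^3s$ and another of height at least $Q^3s$.*

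(1) *For every $S\subseteq\mathcal U$ with $p(S)\ge1-1/Q$, there is a weight $g$ with*
$$
g\le Q+2^{Qs/\eta}1_S,\qquad p(g)\le Q^2, \tag{7}
$$
*that is either an $s$-probe or the weight of a sound offer of size at least $Q^{-1}\min(\eta/s,1/N)$.*

(2) *Let $n:=\lceil Qs/\eta\rceil$ and $\theta:=Q^{-4}2^{-n}$. There is a list of $2^{n-1}$ such weights, either all probes or all belonging to offers, with $\theta\sum_ig_i\le1$.*

**Proof.** For part 1, put $\Gamma:=16Re^{32kRs/\eta}$. Starting from ripeness, we construct gaps of levels $j=0,1,\ldots$ whose weights satisfy
$$
g^\pm\le L^7+j\Gamma1_S,\qquad p(g^\pm)\le(j+1)Q. \tag{8}
$$
We go beyond level $j$ only if $r_j<2s$. So all levels that occur are at most $2\sqrt L$. At these levels $q_j=Q^{-o(1)}$, and (8) implies (7).

Consider a gap of level $j$. If $\ell\le-s$ or $\ell+r_j\ge s$, one of its weights is an $s$-probe, and we stop. Otherwise $-s<\ell<\ell+r_j<s$.

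Remove from the set in (6) the columns where $\rho_{1_S}<1/2$ or where either $\rho_{g^\pm}$ exceeds $Q^3$. By Markov's inequality, they have probability at most $4/Q\le q_j/2$. Let $\ell':=\ell+r_j/2$. We may assume that $H_{1_S}\ge\ell'$ on at least half of the remaining probability; if not, we negate $h$ and the heights and interchange $g^-$ and $g^+$.

Fewer than $L$ intervals $[2^i,2^{i+1})$ cover $[1,Q^3]$. Hence, for some $i\ge0$, the weight $d:=2^{-i}g^-$ satisfies
$$
1\le\rho_d\le2,\quad H_d\le\ell,\quad \rho_{1_S}\ge1/2,\quad H_{1_S}\ge\ell'
$$
on a set of probability at least $q_j/(4L)\ge4q_{j+1}$.

If $H_d\le\ell'-r_{j+1}$ on half of this probability, then $(d,\,2\cdot1_S,\,\ell'-r_{j+1})$ is a gap of level $j+1$. Otherwise $H_d>\ell'-r_{j+1}$ on a subset $T$ with $\pi(T)\ge q:=2q_{j+1}$. Take
$$
C:=16R,\qquad c_0:=\ell+r_j/4,\qquad c_1:=\ell+r_{j+1}+w.
$$
On $T$ we have
$$
\rho_d(H_d-c_0)+C\rho_{1_S}(H_{1_S}-c_0)\ge-2r_{j+1}+Cr_j/8=0,
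$$
so $H_{d+C1_S}\ge c_0$. Moreover,
$$
c_0-\ell\ge\eta/8=kw,\qquad \Delta\le2r_{j+1}\le4Rs,\qquad \Delta/(c_0-\ell)\le8R.
$$
The lower reserve satisfies $\ell-z\ge(Q^3-1)s\ge k\Delta\,p(d)$.

Theorem 2 now applies, and (3) gives $a\le\Gamma1_S$ and $p(a)\le Q$. In case (a), $(d,d+a,\ell)$ is a gap of level $j+1$ satisfying (8). In case (b), we stop with an offer of the required size. This proves part 1.

For part 2, construct $g_1,\ldots,g_{2^n}$ in turn, applying part 1 to
$$
S_i:=\Bigl\{u:\theta\sum_{l<i}g_l(u)\le1/2\Bigr\}.
$$
This is allowed, since Markov's inequality gives $1-p(S_i)\le2Q^{-2}$. The sets $S_i$ decrease, so (7) implies
$$
\theta\sum_ig_i\le\tfrac12+\theta(Q+2^n)+\theta2^nQ\le1.
$$
At least half of the weights are of one kind, and we keep $2^{n-1}$ of those. $\square$

Part 2 describes a message of at most $n$ bits. Alice sends the index $i$ with probability $\theta g_i(U)$ and a blank with the remaining probability.

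## 6. Bluffing and Ripeness

We now explain how a conversation produces reserves and ripe tables. The protocol is divided into epochs. Each epoch uses fresh coins and treats the distribution of $(X,Y)$ given the earlier transcript as its prior, so it suffices to describe one.

At the start of the epoch, Bob secretly draws $\tau$, with
$$
\mathbf P\{\tau=\infty\}=\tfrac12,\qquad \mathbf P\{\tau=t\}=\tfrac1{2N}\quad(t=1,\ldots,N).
$$
We write $\mathbf P^\circ$ and $\mathbf E^\circ$ for conditioning on $\tau=\infty$. At any moment, with $\Pi$ the transcript so far, put
$$
A^\circ:=\mathbf E^\circ(f\mid X,\Pi),\qquad M:=\mathbf E^\circ(f\mid\Pi).
$$
When $\tau=\infty$, Bob's expectation $B$ equals $\mathbf E^\circ(f\mid Y,\Pi)$. Expectations are announced after rounding down to a multiple of $\eta$, in a code of fixed length $O(L)$.

The epoch has at most $N$ *stages*, each consisting of $O(L)$ *rounds*. The first round of stage $t$ opens with Alice's announcement $\alpha_t$ of $A^\circ$. In every round, Bob announces the expectation he had at the start of that round, one bit at a time.

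Before each of Bob's bits, Alice sends a *forecast*: the $\mathbf P^\circ$-probability, given $X$ and the transcript, that the bit will be $1$. She rounds it to a multiple of $\gamma^2$, where $\gamma:=1/\lceil NL^3\rceil$. In stages $t\ge\tau$, Bob bluffs by drawing each bit according to her forecast. On histories where her conditional probabilities are undefined, Alice sends zeros.

A transcript is *regular* if every bit Bob has sent had forecast probability greater than $\gamma$. He sends $O(NL^2)$ bits, so an irregular transcript occurs with $\mathbf P^\circ$-probability $O(1/L)$.

The *table* of a transcript has rows $u=(x,\xi)$, where $\xi$ is a fresh fair sign tossed privately by Alice, and is given by
$$
\mu((x,\xi),y):=\tfrac12\mathbf P^\circ\{X=x,Y=y\mid\Pi\},\qquad h:=f-M+\eta\xi.
$$
The small term $\eta\xi$ ensures that Alice can always move Bob's expectation of $h$.

**Proposition 1.** *At a regular transcript, each completed announcement $\alpha_i$ supplies a reserve of height $\alpha_i-M$, representing the event $\tau=i$. Suppose Alice sends a message with probability $\theta g(U)$, where $g$ belongs to a sound offer using this reserve. Let Bob accept with probability $b(Y)$ if $\tau=\infty$, with probability $\kappa$ if $\tau=i$, and never otherwise.*

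*Given $\Pi$, the message is sent and accepted with probability $\theta\,\mathbf P\{\tau=\infty\mid\Pi\}$ times the size of the offer. Given also this event, $|A-B|>\varepsilon$ has probability at most $\delta/2$.*

**Proof.** Define
$$
\nu(x,\xi):=\frac{\mathbf P\{X=x,\tau=i\mid\Pi\}}{2\,\mathbf P\{\tau=\infty\mid\Pi\}}.
$$
Compare the probabilities of $(X=x,\Pi)$ under $\tau=i$ and under $\tau=\infty$. They have the same factors before stage $i$, and the same factors for all of Alice's messages. Each later bit of Bob's contributes its forecast probability to the first and the unrounded probability to the second. By regularity, the ratio of these two factors lies between $(1+\gamma)^{-1}$ and $(1-\gamma)^{-1}$. The product of all the ratios is $1+O(1/L)$, which proves (1).

Given $X=x$ and $\tau=i$, the transcript from stage $i$ onward is independent of $Y$. So the conditional mean of $f$ is the value of $A^\circ$ at the start of stage $i$, which is within $\eta$ of $\alpha_i$.

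Identify $\tau=i$ with column $*$. The joint probabilities of the entries and acceptance are then $\theta\,\mathbf P\{\tau=\infty\mid\Pi\}\lambda$. At each entry, $h$ is within $\eta$ of the conditional mean of $f-M$. At a good entry, therefore, $|A-B|\le3\eta\le\varepsilon$. $\square$

Alice's forecasts themselves move Bob's expectation, so his announcement may be out of date before he finishes it. But these movements cannot keep halving from one round to the next without reaching the scale $\eta$. Where they fail to halve, we find a gap.

**Proposition 2.** *For each transcript of positive $\mathbf P^\circ$-probability at the start of a stage, there is a position among the next $\lceil\log_2(1/\eta)\rceil+2$ rounds, after the end of the first, at which the table is ripe with conditional $\mathbf P^\circ$-probability at least $L^{-7}$.*

**Proof.** Imagine running all these rounds with $\tau=\infty$. Alice sends at most $n=O(L^2)$ bits in each, and only her bits can change $B$. Let $\beta_i$ be Bob's announcement in round $i$. Let $D_i$ be the maximum of $\eta$ and the largest absolute change in $B$ caused by one bit of that round.

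Since $\eta\le D_i\le1$, some $i\ge2$ has $D_i\ge D_{i-1}/2$. Throughout that round,
$$
|B-\beta_{i-1}|\le\eta+nD_{i-1}+nD_i\le4nD_i.
$$
If $D_i>\eta$, consider the position just before the bit that causes the change $D_i$, and let $g$ be the indicator of the rows that send the observed value of that bit. If $D_i=\eta$, consider the start of the round and let $g:=1_{\{\xi=1\}}$.

In both cases $H_1(Y)$ and $H_g(Y)$ are at distance $D_i$, and both are within $5nD_i$ of $\beta_{i-1}-M$. Choose $j$ with $2^j\eta\le D_i<2^{j+1}\eta$. The interval between them contains $[\ell,\ell+\eta/2]$ for some
$$
\ell=\beta_{i-1}-M+l\,2^{j-1}\eta,\qquad l\in\mathbb Z,\quad |l|\le20n.
$$

There are $O(L^3)$ positions, three forms of $g$, two orders for $H_1$ and $H_g$, and $O(L^3)$ pairs $(j,l)$. So one fixed choice of these data occurs with probability $\Omega(L^{-6})$. For this choice, let $T$ be the set of columns on which $H_1$ and $H_g$ lie on opposite sides of $[\ell,\ell+\eta/2]$ in the chosen order. This set depends on the transcript, and
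$$
\mathbf E^\circ\sum_{y\in T}\pi(y)\rho_g(y)=\Omega(L^{-6}).
$$
The sum is at most $1$, so it is at least $2L^{-7}$ with probability at least $L^{-7}$. When that happens, $\pi(T\cap\{\rho_g\ge L^{-7}\})\ge L^{-7}$. The weights $1$ and $L^7g$, in the chosen order, then form a gap of level $0$. $\square$

We cut each stage off at the position given by Proposition 2 and call this position its *checkpoint*. Reaching it takes $O(L^3)$ bits.

## 7. Running Extremes and the End of an Epoch

Theorem 3 requires reserves on both sides of the current expectation. They are missing when $M$ is near the largest or smallest value Alice has announced. We will see that a martingale cannot move for long near its running extremes without acquiring a large variance.

Let $M_t$ be the value of $M$ at checkpoint $t$, and let $M_0$ be its initial value. Put
$$
\overline\alpha_t:=\max_{i\le t}\alpha_i,\qquad \underline\alpha_t:=\min_{i\le t}\alpha_i.
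$$
Let $s_t$ be the largest $s\in\{\varepsilon/2,\varepsilon,2\varepsilon,\ldots,K\varepsilon/2\}$ for which
$$
Q^3s\le\min(\overline\alpha_t-M_t,\ M_t-\underline\alpha_t).
$$
If there is such an $s$, the checkpoint is *roomy*. If there is none, set $s_t:=\varepsilon/2$.

At a regular, ripe and roomy checkpoint, fix a list from Theorem 3 with $s=s_t$. A regular checkpoint is *settled* if $\mathbf P^\circ\{|A^\circ-B|>\varepsilon\mid\Pi\}\le\delta/2$. It is *promising* if it is settled or has a list consisting of offers.

The last checkpoint $\sigma$ of the epoch is the first $t$ at which the transcript is irregular, or the checkpoint is promising, or $t=N$, or
$$
\sum_{i<t,\ i\text{ ripe}}s_i\ge K\varepsilon/2. \tag{9}
$$
At each ripe and roomy checkpoint $t<\sigma$, Alice sends the message associated with its list of probes. At other checkpoints $t<\sigma$, the next stage begins at once.

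At checkpoint $\sigma$, Alice sends a fair bit.

- If the bit is $1$ and the checkpoint is promising but not settled, she sends the message associated with its list of offers. Bob responds as in Proposition 1, and the whole protocol halts if he accepts.
- In every other case, Bob says whether $\tau=\infty$. The whole protocol halts if $\tau=\infty$ and the checkpoint is settled.

If the protocol has not halted, a new epoch begins. Given either kind of halt, $|A-B|>\varepsilon$ has probability at most $\delta/2$.

**Proposition 3.** *Let $v^2:=\mathbf E^\circ(M_\sigma-M_0)^2$. If $v\le Q^{-11}K\varepsilon$, then checkpoint $\sigma$ is promising with $\mathbf P^\circ$-probability at least $1/2$.*

**Proof.** We work under $\mathbf P^\circ$ and show that each other reason for ending the epoch has probability $o(1)$. We have already done so for irregularity.

By (9), at most $K+1$ checkpoints are ripe. By Proposition 2, their expected number is at least $L^{-7}\mathbf E^\circ\sigma$. So $\mathbf P^\circ\{\sigma=N\}\le(K+1)L^7/N=o(1)$. It remains to bound the probability of (9).

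*Movement at a ripe checkpoint.* Let $\mathcal F_t$ be generated by the transcript at checkpoint $t$. At each ripe checkpoint $t<\sigma$, we claim that there is a conditional expectation $Z$ of $f$, given information between $\mathcal F_t$ and $\mathcal F_{t+1}$, such that
$$
\mathbf P^\circ\{|Z-M_t|\ge s_t/2\mid\mathcal F_t\}\ge Q^{-6}. \tag{10}
$$

Suppose the checkpoint is roomy. With probability at least $\theta2^{n-1}/Q\ge Q^{-6}$, Alice sends a probe after which $|B-M_t|\ge s_t-\eta$. Bob announces this $B$ in the next round. Obtain $Z$ by conditioning on $\mathcal F_t$, her message and that announcement. Then $|Z-B|\le\eta$, and (10) follows from $s_t\ge4\eta$.

Otherwise $s_t=\varepsilon/2$. The checkpoint is not settled, so one of $A^\circ$ and $B$ differs from $M_t$ by more than $s_t$ with probability greater than $\delta/4$. That value is announced in the next round. Conditioning on $\mathcal F_t$ and this announcement again gives (10).

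*The largest scale.* Martingale increments are orthogonal. So (10) and Jensen's inequality bound the expected number of ripe $t<\sigma$ with $s_t=K\varepsilon/2$ by
$$
16Q^6v^2/(K\varepsilon)^2=o(1).
$$

*Smaller scales.* Fix an allowed $s<K\varepsilon/2$. If $s_t=s$, then either $z_t:=\overline\alpha_t-M_t$ or $M_t-\underline\alpha_t$ is less than $2Q^3s$. We count the ripe checkpoints of the first kind; the second kind is treated in the same way.

The process $M$, observed after every bit, is a martingale. By Doob's $L^2$ inequality, its largest deviation from $M_0$ up to checkpoint $\sigma$ has expectation at most $2v$. Each $\alpha_t$ is within $\eta$ of the value of $M$ just after its announcement. Hence
$$
\mathbf E^\circ|z_\sigma|\le4v+\eta,\qquad \mathbf E^\circ(\overline\alpha_\sigma-\alpha_1)\le4v+\eta. \tag{11}
$$

Let $n_1$ count the ripe $t<\sigma$ with $s_t=s$ and $z_t<-s$. Since $\mathbf E^\circ(\alpha_{t+1}\mid\mathcal F_t)\ge M_t-\eta$, each such checkpoint increases $\overline\alpha$ by at least $s/2$ in conditional expectation. Thus
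$$
s\,\mathbf E^\circ n_1\le2(4v+\eta).
$$

Let $n_2$ count those with $-s\le z_t<2Q^3s$. Let $\Phi(z)=z^2$ for $|z|\le3Q^3s$, continued along its tangents outside that interval. This function is nonnegative and convex, with Lipschitz constant $6Q^3s$. Jensen's inequality gives
$$
\mathbf E^\circ\bigl(\Phi(\overline\alpha_t-M_{t+1})\mid\mathcal F_t\bigr)\ge\Phi(z_t).
$$
At a checkpoint counted by $n_2$, the function $\Phi$ exceeds its tangent at $z_t$ by at least $s^2/4$ at all points at distance $s/2$ or more from $z_t$. By (10), we can then add $Q^{-6}s^2/4$ to the right-hand side.

Replacing $\overline\alpha_t$ by $\overline\alpha_{t+1}$ changes $\Phi$ by at most $6Q^3s(\overline\alpha_{t+1}-\overline\alpha_t)$. Summing up to the bounded stopping time $\sigma$ and using (11), we obtain
$$
\frac{s^2}{4Q^6}\,\mathbf E^\circ n_2
\le\mathbf E^\circ\Phi(z_\sigma)+6Q^3s\,\mathbf E^\circ(\overline\alpha_\sigma-\alpha_1)
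\le12Q^3s(4v+\eta).
$$

There are $O(L)$ scales. So the terms in (9) with $s_i<K\varepsilon/2$ have total expectation at most
$$
O\bigl(LQ^9(v+\eta)\bigr)=o(K\varepsilon).
$$
Markov's inequality completes the proof. $\square$

## 8. Counting the Bits

**Proof of Theorem 1.** The rounds of one epoch use $O(NL^3)$ bits. By (9), the scales of its probes and its final offer add up to $O(K\varepsilon)$, so these messages use $O(KQ+N)$ bits. An epoch therefore uses at most $KQ^2$ bits, whether or not Bob bluffs.

Let $V:=\mathbf E(f\mid\Pi)$ be the outsider's expectation, and put $P:=Q^{-23}\varepsilon^{2/3}$. Whatever the transcript at the start of an epoch, one of two things is true.

If $v\le Q^{-11}K\varepsilon$, we apply Propositions 1 and 3. Since $\eta/s_t\ge1/(4K)\ge1/N$, each offer has size at least $1/(QN)$. Allowing a factor $1/2$ each for $\tau=\infty$, for a promising checkpoint and for Alice's fair bit, we see that the epoch halts the protocol with probability at least
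$$
\frac18\cdot\frac{Q^{-4}}2\cdot\frac1{QN}\ge P.
$$

If $v>Q^{-11}K\varepsilon$, consider the event that $\tau=\infty$ and Alice's fair bit is $0$. On this event the epoch takes $V$ from $M_0$ to $M_\sigma$. So the mean squared change in $V$ over the epoch is at least $v^2/4\ge P$.

The protocol halts at most once, and the squared increments of the $[0,1]$-valued martingale $V$ have total expectation at most $1$. Hence
$$
P\sum_{i\ge1}\mathbf P\{\text{epoch }i\text{ begins}\}\le2.
$$
Stop the protocol after $\lceil4/(\delta P)\rceil$ epochs if it is still running. This happens with probability at most $\delta/2$, and halts without agreement contribute at most another $\delta/2$. The number of bits is at most
$$
\lceil4/(\delta P)\rceil KQ^2\le\varepsilon^{-4/3}Q^{26}.\qquad\square
$$

Theorem 1 answers Aaronson's question whether the quadratic dependence on $1/\varepsilon$ is necessary. It falls short of determining the optimal order, and we do not claim that the exponent $4/3$ is best possible. The proof also uses the allowance for failure in an essential way, since the discarded entries in Theorem 2 may carry large disagreements. It does not give the same bound for the stronger requirement $\mathbf E|A-B|\le\varepsilon$.

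## References

[1] Aaronson, S. (2005). The complexity of agreement. In *Proc. 37th ACM Symposium on Theory of Computing* 634–643. arXiv:cs/0406061.

[2] Aumann, R. J. (1976). Agreeing to disagree. *Ann. Statist.* **4** 1236–1239.

[3] Aumann, R. J. and Maschler, M. (1995). *Repeated Games with Incomplete Information*. MIT Press.

[4] Bedaywi, M., Emmons, S., Haghtalab, N. and Russell, S. (2026). Computationally efficient collaborative communication via regularity-based coarsening. arXiv:2608.05327.

[5] Collina, N., Goel, S., Gupta, V. and Roth, A. (2025). Tractable agreement protocols. In *Proc. 57th ACM Symposium on Theory of Computing*.

[6] Frongillo, R., Neyman, E. and Waggoner, B. (2023). Agreement implies accuracy for substitutable signals. In *Proc. 24th ACM Conference on Economics and Computation*.

[7] Geanakoplos, J. D. and Polemarchakis, H. M. (1982). We can't disagree forever. *J. Econom. Theory* **28** 192–200.

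[8] Milgrom, P. and Segal, I. (2002). Envelope theorems for arbitrary choice sets. *Econometrica* **70** 583–601.

[9] Moran, T., Naor, M. and Segev, G. (2009). An optimally fair coin toss. In *Proc. 6th Theory of Cryptography Conference* 1–18.

[10] Struwe, M. (1988). The existence of surfaces of constant mean curvature with free boundaries. *Acta Math.* **160** 19–64.
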